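\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Tr}{Tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\begin{center}
{\large\textbf{DECAY AND SPECTRUM OF THE CONTRACTION SEMIGROUPS OF GENERAL QUADRATIC DIFFERENTIAL OPERATORS}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent\textbf{Abstract.} We consider the semigroup generated by the Weyl quantization of an arbitrary complex-valued quadratic form with a non-positive real part. We assume no ellipticity and nothing about the singular space. We show that the norm of this semigroup is equal, at all times, to the norm of the semigroup of a reduced quadratic form with zero singular space. This gives a necessary and sufficient algebraic condition for exponential decay, the exact rate, and an equivalent of the norm for large times. We also compute the spectrum of the generator in all cases and prove the spectral mapping theorem for the semigroup.

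\medskip
\noindent\textbf{Key words.} quadratic differential operators, contraction semigroups, exponential decay, singular space, symplectic reduction, spectrum.

\medskip
\noindent\textbf{2020 AMS Subject Classification.} 47D06, 47A10, 35P05.

\section{Some facts about quadratic differential operators}

Throughout this paper, $q:\rr_x^n\times\rr_\xi^n\to\cc$ is a quadratic form such that
\begin{equation}\label{sign}
\re q\le 0,
\end{equation}
and $q^w$ is its Weyl quantization, with its maximal domain in $L^2(\rr^n)$. This operator has the Schwartz space $\mathcal S$ as a core, has adjoint $\bar q^w$, and generates a contraction semigroup $e^{tq^w}$ \cite[pp.~425--426]{mehler}. We determine the large time behavior of the norm of this semigroup (Theorem~\ref{th1}) and its spectrum (Theorem~\ref{th2}) under the sole assumption (\ref{sign}). We first fix the notation and review what is known.

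The polar form $q(\cdot\,;\cdot)$ and the symplectic form $\sigma((x,\xi),(x',\xi'))=\xi\cdot x'-x\cdot\xi'$ are extended bilinearly to $\cc^{2n}$. The \emph{Hamilton map} $F$ is defined by $q(Y;Y')=\sigma(Y,FY')$, and is skew-symmetric for $\sigma$. We write $V_\lambda$ for its generalized eigenspaces and $r_\lambda=\dim V_\lambda$. For a real subspace $E$, we denote by $E^\sigma$ its symplectic orthogonal and by $E_\cc$ its complexification. We shall also use the Hermitian form
$$h(Y)=i\sigma(\bar Y,Y),\quad Y\in\cc^{2n}.$$
Since $q(\bar Y;Y)=q(\re Y)+q(\im Y)$, the assumption (\ref{sign}) gives
\begin{equation}\label{herm}
\re q(\bar Y;Y)\le0,\quad\text{with equality if and only if }(\re F)Y=0 .
\end{equation}
The \emph{singular space} of Hitrik and Pravda-Starov \cite{hps} is
$$S=\bigcap_{j=0}^{2n-1}\Ker\big[(\re F)(\im F)^j\big]\cap\rr^{2n}.$$
It is the largest real subspace of $\Ker(\re F)$ which is stable by $\im F$.

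For elliptic $q$, the spectrum of $q^w$ was computed by Sj\"ostrand \cite{sj} and Boutet de Monvel \cite{bdm}. In that case Pravda-Starov \cite{ps} proved that $\|e^{tq^w}\|\le Me^{-at}$ for some $M,a>0$, provided that $\re q$ is not identically zero. In \cite{hps} this decay was extended to the case where $S$ is symplectic. The description of the spectrum was extended there to the case where $q$ is elliptic on $S$, which forces $S$ to be symplectic. The exact rate of decay was found by Ottobre, Pavliotis and Pravda-Starov \cite{opp} for $S=\{0\}$, and it passes to symplectic $S$ by tensorization. We refer to \cite{white,trapasso} for related bounds in $L^p$ and in modulation spaces.

The example $q=-x^2$ shows that the hypothesis on $S$ cannot simply be removed. For general $S$, the short time smoothing effects were described by Alphonse and Bernier \cite{ab}. The spectrum is known for particular families, notably for hypoelliptic Ornstein--Uhlenbeck operators \cite{metafune,fmps}. We know of no earlier criterion for decay, formula for the rate, or description of the spectrum that is valid for every $q$.

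We shall rely on the following results.

\smallskip
\noindent\textbf{(K1)} (\cite[Theorems 1.2.1, 1.2.2]{hps}, \cite[Theorems 2.1, 2.2]{opp}.) If $S=\{0\}$, then $e^{tq^w}$ is compact for $t>0$ and
\begin{equation}\label{spec0}
\Spec(q^w)=\Big\{\sum_{\lambda\in\Spec(F),\ \im\lambda<0}(r_\lambda+2k_\lambda)(-i\lambda):k_\lambda\in\nn\Big\}.
\end{equation}
The eigenvalue $\nu$ for which all $k_\lambda$ are zero is simple. Its eigenfunction, the \emph{ground state}, is the exponential of a quadratic form with negative definite real part. As $t\to+\infty$, the operator $e^{-t\nu}e^{tq^w}$ converges in norm to the corresponding spectral projection.

\smallskip
\noindent\textbf{(K2)} (\cite[Theorem 2.6]{ab}.) If $\ell$ is a real linear form vanishing on $S$, then $\ell^we^{tq^w}$ is bounded on $L^2$ for small $t>0$, and hence for all $t>0$.

\smallskip
\noindent\textbf{(K3)} (Gearhart--Pr\"uss theorem \cite{pruss}.) Let $A$ generate a strongly continuous semigroup on a Hilbert space. If the resolvent of $A$ exists and is bounded on $i\rr$, then $\Spec(e^A)$ does not meet the unit circle.

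\smallskip
Finally, real linear symplectic changes of coordinates are implemented by unitary operators \cite[Theorem 18.5.9]{hormander}. If $b$ is a real quadratic form with Hamilton map $H$, then $e^{itb^w}$ is a smooth group on $\mathcal S$ and, for every polynomial $p$,
\begin{equation}\label{egorov}
e^{itb^w}p^we^{-itb^w}=(p\circ e^{2tH})^w .
\end{equation}
In particular, real quadratic forms whose Poisson bracket is zero have strongly commuting selfadjoint quantizations.

\section{Contraction semigroups of general quadratic differential operators}

Set $I=S\cap S^\sigma$. The spaces $S$, $S^\sigma$ and $I$ are stable by $\re F$ and $\im F$. Hence $q(Y;Y')=0$ for $Y\in S^\sigma$ and $Y'\in S$. The restriction of $q$ to $S^\sigma$ therefore induces a quadratic form $q_0$ on the symplectic space
$$S^\sigma/I\simeq\rr^{2m}.$$
We call $q_0$ the \emph{reduced form}. Its Hamilton map $F_0$ is the map induced by $F$. Counting the eigenvalues with their algebraic multiplicities, we set
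$$\mu=\sum_{\lambda\in\Spec(F_0),\ \im\lambda<0}|\im\lambda| .$$
If $m=0$, we agree that $q_0^w$ is the zero operator on $\cc$ and that $\mu=0$.

\subsection{Statement of the main results}

\begin{theorem}\label{th1}
Let $q$ be any quadratic form with $\re q\le0$. Then $q_0$ has zero singular space and
\begin{equation}\label{norm}
\forall t\ge0,\quad\|e^{tq^w}\|_{\mathcal L(L^2(\rr^n))}=\|e^{tq_0^w}\|_{\mathcal L(L^2(\rr^m))}.
\end{equation}
This norm decays exponentially if and only if $S^\sigma\not\subset S$, that is, if and only if
\begin{equation}\label{crit}
\exists j\in\{0,\dots,2n-1\},\quad(\re F)(\im F)^j(\re F)\ne0 .
\end{equation}
More precisely:
\begin{itemize}
\item[(i)] If \emph{(\ref{crit})} holds, then $\mu>0$ and there is $M$ such that, for all $t\geq 0$,
$$e^{-\mu t}\le\|e^{tq^w}\|\le Me^{-\mu t}.$$
If $g$ and $g_*$ are the ground states of $q_0^w$ and $\bar q_0^w$, then
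$$\lim_{t\to+\infty}e^{\mu t}\|e^{tq^w}\|=\frac{\|g\|\,\|g_*\|}{|(g,g_*)|}.$$
\item[(ii)] If \emph{(\ref{crit})} fails, then $\|e^{tq^w}\|=1$ for all $t\ge0$. In this case $e^{tq^w}u\to0$ for every $u\in L^2$ if and only if the restriction of $\im F$ to $S^\sigma$ has an eigenvalue with non-negative real part.
\end{itemize}
\end{theorem}

To describe the spectrum, we say that $q$ is \emph{tame} if the following two conditions hold:
\begin{itemize}
\item[(T1)] the eigenvalues of the restriction of $\im F$ to $S$ belong to $i\rr$;
\item[(T2)] $(F-\lambda)^2V_\lambda=\{0\}$ for every real eigenvalue $\lambda$ of $F$.
\end{itemize}
For $\lambda\in\Spec(F)$, we set $p_\lambda=r_\lambda$ if $\im\lambda<0$ and $p_\lambda=0$ if $\im\lambda>0$. If $\lambda$ is real, $p_\lambda$ is the number of positive squares of $h$ on $V_\lambda$. We define
\begin{align*}
\Lambda(q)&=\Big\{\sum_{\lambda\in\Spec(F),\ p_\lambda>0}(p_\lambda+2k_\lambda)(-i\lambda):k_\lambda\in\nn\Big\},\\
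\Gamma(q)&=\Big\{\sum_{\lambda\in\Spec(F)\cap\rr}\sigma\big(\bar Y_\lambda,(F-\lambda)Y_\lambda\big):Y_\lambda\in V_\lambda\Big\}.
\end{align*}

\begin{theorem}\label{th2}
Let $q$ be any quadratic form with $\re q\le0$.
\begin{itemize}
\item[(i)] If $q$ is tame, then $\Gamma(q)$ is a convex cone and $\Spec(q^w)=\overline{\Lambda(q)+\Gamma(q)}$.
\item[(ii)] If $q$ is not tame and $S$ is symplectic, then $\Spec(q^w)=\Spec(q_0^w)+i\rr$, where $\Spec(q_0^w)$ is given by \emph{(\ref{spec0})} for $F_0$.
\item[(iii)] If $q$ is not tame and $S$ is not symplectic, then
$$\Spec(q^w)=\{z\in\cc:\re z\le-\mu\}.$$
\end{itemize}
In all cases, $\Spec(e^{tq^w})=\overline{\exp(t\Spec(q^w))}$ for every $t>0$.
\end{theorem}

\subsection{Some remarks about these results}

The theorems cover every quadratic operator that generates a strongly continuous semigroup on $L^2$. Indeed, suppose that $\re q(Y_0)>0$, and let $u_\epsilon$ be a fixed Gaussian translated in phase space by $Y_0/\epsilon$. Then $\|(q^w-\epsilon^{-2}q(Y_0))u_\epsilon\|=O(\epsilon^{-1})$, which is incompatible with the Hille--Yosida estimate.

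If $S$ is symplectic, the inclusion $S^\sigma\subset S$ means that $S=\rr^{2n}$, that is, $\re q=0$. Theorem~\ref{th1} thus contains the decay theorems of \cite{ps} and \cite{hps}. The case $j=0$ of (\ref{crit}) is the non-nilpotent case of \cite{ps}. If $q$ is elliptic on $S$, then $q$ is tame with $\Gamma(q)=\{0\}$, and Theorem~\ref{th2} gives back the spectrum found in \cite{hps}.

The rate must be computed from $F_0$ and not from $F$. Consider
$$q=-\xi_1^2+i(x_1^2+x_1\xi_2+x_2\xi_2).$$
Here $(\re F)^2=0$, the space $S$ is the $x_2$-axis, $q_0=-\xi_1^2+ix_1^2$, and (T1) fails. We obtain
$$\|e^{tq^w}\|\sim2^{1/4}e^{-t/\sqrt2},\qquad\Spec(q^w)=\{\re z\le-1/\sqrt2\},$$
whereas the same sum over the eigenvalues of $F$ is $1/\sqrt2+1/2$. A tame example with non-symplectic $S$ is the Kramers--Fokker--Planck symbol without potential, $-\xi_1^2-x_1^2+ix_1\xi_2$. There $\Lambda(q)=-1-2\nn$ and $\Gamma(q)=(-\infty,0]$.

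For a fixed time, Viola \cite[Theorem 1.3]{viola} computed the norm of compact evolutions, following ideas of H\"ormander \cite{h83}. His formula applies to $q_0$. The map $\re F$ is zero on $S$ and takes its values in $S^\sigma$, so the eigenvalues other than $1$ of $e^{2it\bar F}e^{2itF}$ are those of $e^{2it\bar F_0}e^{2itF_0}$. By (\ref{norm}), for every $q$ the number $\|e^{tq^w}\|^4$ is therefore the product of the eigenvalues of $e^{2it\bar F}e^{2itF}$ in $(0,1)$. A fixed-time formula of this kind can also be extracted from the polar decomposition of \cite{ab}. The point of (\ref{norm}) is that a single form $q_0$ serves for all times.

\subsection{Structure of the proofs}

When $S$ is not symplectic, the variables cannot be tensorized. Instead, $q^w$ is the sum of a transport operator $By\cdot\nabla_y$, in $\dim I$ variables, and of operators of degree two that depend on the parameter $y$. We solve the evolution equation with complex phase space translations. As in the singular value decomposition of \cite{viola}, these are then exchanged for real translations on both sides of $e^{tq_0^w}$. This proves Theorem~\ref{th1}.

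The proof of Theorem~\ref{th2} has two cases. If the group $e^{tB}$ is unbounded, a hole in the spectrum would produce an exponential dichotomy, which we rule out. This argument follows the pattern of Mather's theorem for evolution semigroups \cite{cl}. If $e^{tB}$ is bounded, a complex symplectic map decouples $q$ into $q_0$ and the symbol of a normal operator. Its quantization is unbounded, but it yields a two-sided intertwining of the kind called interweaving in \cite{mp}, and this preserves the spectrum.

\section{Proof of Theorem \ref{th1}}

\subsection{A normal form}

\begin{lemma}\label{nf}
There are linear symplectic coordinates $(y,\eta)\in\rr^{2d}$, $X\in\rr^{2m}$, $Z\in\rr^{2l}$ in which $S=\{y=0,\,X=0\}$, $S^\sigma=\{y=0,\,Z=0\}$ and
\begin{equation}\label{form}
q=q_0(X)+ic(Z)+2\sigma(X,L_0y)+2i\sigma(Z,L_1y)+R(y)+iBy\cdot\eta .
\end{equation}
Here $c$ and $R$ are quadratic forms, $L_0$, $L_1$ and $B$ are matrices, and $c$, $L_1$, $B$ are real. Moreover:
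\begin{itemize}
\item[(a)] the singular space of $q_0$ is zero, and $m\ge1$ if and only if \emph{(\ref{crit})} holds;
\item[(b)] every eigenvector of $F$ with a real eigenvalue belongs to $S_\cc$, and $F_0$ has no real eigenvalue.
\end{itemize}
\end{lemma}

\noindent\textit{Proof of Lemma \ref{nf}.}
Choose complements of $I$ in $S^\sigma$ and in $S$. They are symplectic and mutually orthogonal, and we give them coordinates $X$ and $Z$. The orthogonal of their sum is symplectic and contains $I$ as a Lagrangian subspace. We give it coordinates $(y,\eta)$ such that $I$ is the $\eta$-space. Since $q(S^\sigma;S)=0$, the form $q$ has no terms of type $XZ$, $X\eta$, $Z\eta$ or $\eta\eta$. Since $(\re F)S=\{0\}$, all the terms containing $Z$ or $\eta$ are purely imaginary. This gives (\ref{form}).

Suppose that the class of $Y\in S^\sigma$ lies in the singular space of $q_0$. Then $\re q((\im F)^jY)=0$ for all $j$, so $Y\in S\cap S^\sigma=I$ by (\ref{herm}). Next, $m=0$ means that $S^\sigma\subset S$. By skew-symmetry, $S^\sigma$ is spanned by the ranges of the maps $(\im F)^j\re F$. So $m=0$ if and only if $(\re F)(\im F)^j(\re F)=0$ for all $j$, and (a) follows from the Cayley--Hamilton theorem.

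If $FY=\lambda Y$ with $\lambda$ real, then $q(\bar Y;Y)=\lambda\sigma(\bar Y,Y)\in i\rr$. By (\ref{herm}), $(\re F)Y=0$. Thus $(\im F)Y=-i\lambda Y$ and $Y\in S_\cc$. Applied to $q_0$, this shows that $F_0$ has no real eigenvalue. $\Box$

\medskip
We use these coordinates from now on, and we write $L^2(\rr^n)=L^2(\rr^d_y;L^2(\rr^{m+l}))$. The space $S$ is symplectic if and only if $d=0$. From (\ref{form}) we read that
\begin{equation}\label{B}
y(FY)=\tfrac i2B\,y(Y),\qquad\im F|_I=-\tfrac12B^T,
\end{equation}
where $y(Y)$ is the $y$-component of $Y$.

\subsection{Complex translations}

Let $g$ be the ground state of $q_0^w$, with eigenvalue $\nu$, so that $\re\nu=-\mu$. Let $\mathcal G$ be the span of the functions $e^{\zeta\cdot x}g(x)$, $\zeta\in\cc^m$. It is dense in $L^2(\rr^m)$, because $g$ does not vanish. If $m=0$, then $\mathcal G=\cc$. For $v=(v_x,v_\xi)\in\cc^{2m}$, set
$$T(v)f(x)=e^{iv_\xi\cdot x-\frac i2v_x\cdot v_\xi}f(x-v_x).$$
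This operator is a bijection of $\mathcal G$, and it is unitary if $v$ is real. The functions $T(v)g$ span $\mathcal G$. For a polynomial $p$ and a smooth curve $v(s)$, direct computations give
\begin{gather}
T(v)T(v')=e^{\frac i2\sigma(v,v')}T(v+v'),\qquad p^wT(v)=T(v)\,p(\cdot+v)^w,\label{rule1}\\
\frac d{ds}T(v)=T(v)\Big(i\sigma(\dot v,\cdot)-\frac i2\sigma(v,\dot v)\Big)^w.\label{rule2}
\end{gather}
The same rules hold for $v\in\cc^{2m}\times\rr^{2l}$ on the algebraic tensor product $\mathcal V=\mathcal G\otimes\mathcal S(\rr^l)$.

\begin{lemma}\label{shift}
Let $K_t=e^{2itF_0}$, $t>0$. The operator $e^{tq_0^w}$ preserves $\mathcal G$, and on $\mathcal G$ we have
\begin{equation}\label{ego}
e^{tq_0^w}T(v)=T(K_tv)e^{tq_0^w}.
\end{equation}
Every $v\in\cc^{2m}$ can be written uniquely as $v=\alpha+K_t\beta$ with $\alpha,\beta\in\rr^{2m}$, and then
\begin{equation}\label{svd}
T(v)e^{tq_0^w}=e^{-\frac i2\sigma(\alpha,K_t\beta)}\,T(\alpha)e^{tq_0^w}T(\beta).
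\end{equation}
In particular, $T(v)e^{tq_0^w}$ and $e^{tq_0^w}T(v)$ extend to bounded operators, with norms locally bounded in $v$.
\end{lemma}

\noindent\textit{Proof of Lemma \ref{shift}.}
Put $v_t=K_tv$. By (\ref{rule1}) and (\ref{rule2}),
$$\frac d{dt}\big(e^{t\nu}T(v_t)g\big)=e^{t\nu}T(v_t)\big(\nu+2\sigma(\cdot,F_0v_t)+q_0(v_t)\big)^wg=q_0^w\big(e^{t\nu}T(v_t)g\big).$$
A $C^1$ curve in $\mathcal S$ solving the evolution equation is an orbit of the semigroup. Hence $e^{tq_0^w}T(v)g=e^{t\nu}T(K_tv)g$. As $K_t$ is symplectic, (\ref{ego}) follows from (\ref{rule1}).

Suppose that $\beta$ and $K_t\beta$ are both real, so that $h$ vanishes at both points. We have
$$\frac d{ds}h(K_s\beta)=-4\re q_0(\overline{K_s\beta};K_s\beta)\ge0 .$$
By (\ref{herm}), $(\re F_0)K_s\beta=0$ for $0\le s\le t$, and therefore $K_s\beta=e^{-2s\im F_0}\beta$. Differentiating at $s=0$, we see that $\beta$ lies in the singular space of $q_0$, so $\beta=0$. The real-linear map $(\alpha,\beta)\mapsto\alpha+K_t\beta$ is thus injective, and hence bijective. Now (\ref{svd}) follows from (\ref{rule1}) and (\ref{ego}). $\Box$

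\subsection{A factorization of the semigroup}

\begin{proposition}\label{fact}
For $t>0$ and $u\in L^2(\rr^n)$,
\begin{equation}\label{cocycle}
(e^{tq^w}u)(y)=e^{\frac t2\Tr B}\,G(t,y)\,u(e^{tB}y),
\end{equation}
where the operators $G(t,y)$ preserve $\mathcal V$ and have the form
\begin{equation}\label{G}
G(t,y)=e^{\psi_t(y)}\,U_t(y)\,(e^{tq_0^w}\otimes1)\,U'_t(y).
\end{equation}
Here $U_t(y)$ and $U_t'(y)$ are unitary and strongly continuous in $y$, and $\psi_t$ is a negative definite quadratic form on $\rr^d$.
\end{proposition}

\noindent\textit{Proof of Proposition \ref{fact}.}
Write $W=(X,Z)$, $\tilde q(W)=q_0(X)+ic(Z)$ and $L=(L_0,iL_1)$. Let $\tilde F$ be the Hamilton map of $\tilde q$, and set $\mathcal D=\partial_t-By\cdot\nabla_y$. The equation $\partial_tu=q^wu$ reads
\begin{equation}\label{eq}
\mathcal Du=\big(\tfrac12\Tr B+\tilde q(W)+2\sigma(W,Ly)+R(y)\big)^wu .
\end{equation}
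With $y_s=e^{(t-s)B}y$, define
$$v(t,y)=2i\int_0^te^{2is\tilde F}Le^{sB}y\,ds,\qquad\varphi(t,y)=\int_0^t\big[\sigma(v(s,y_s),Ly_s)+R(y_s)\big]ds .$$
These functions vanish at $t=0$ and satisfy
\begin{equation}\label{transport}
\mathcal Dv=2i(\tilde Fv+Ly),\qquad\mathcal D\varphi=\sigma(v,Ly)+R(y).
\end{equation}
The function $v$ is linear in $y$, and $\varphi$ is quadratic in $y$. The $Z$-component of $v$ is real, because $c$ and $L_1$ are real. We may therefore define on $\mathcal V$
$$G(t,y)=e^{\varphi(t,y)}\,T(v(t,y))\,e^{t\tilde q^w},\qquad e^{t\tilde q^w}=e^{tq_0^w}\otimes e^{itc^w}.$$

For $\chi\in C_0^\infty(\rr^d)$ and $f\in\mathcal V$, consider $u(t,y)=e^{\frac t2\Tr B}\chi(e^{tB}y)G(t,y)f$. By the explicit action of $e^{tq_0^w}$ on $\mathcal G$, this is a smooth curve in $\mathcal S(\rr^n)$. We move $T(v)$ to the left on both sides of (\ref{eq}), using (\ref{rule1}) and (\ref{rule2}). The equation then holds provided that
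$$\mathcal D\varphi+i\sigma(\mathcal Dv,W)-\tfrac i2\sigma(v,\mathcal Dv)=2\sigma(W,\tilde Fv+Ly)+\tilde q(v)+2\sigma(v,Ly)+R(y).$$
This identity follows from (\ref{transport}). So (\ref{cocycle}) holds for the functions $\chi\otimes f$, which span a dense subspace.

Applying (\ref{svd}) to the $X$-component of $v$, we obtain (\ref{G}) with
$$\psi_t=\re\big(\varphi-\tfrac i2\sigma(\alpha,K_t\beta)\big).$$
This is a quadratic form in $y$, because $\alpha$ and $\beta$ are linear in $y$. After restriction to a bounded set of values of $y$, both sides of (\ref{cocycle}) are bounded operators of $u$. Hence (\ref{cocycle}) holds for every $u\in L^2$.

The map $u\mapsto e^{\frac t2\Tr B}u(e^{tB}\cdot)$ is unitary, and $e^{tq_0^w}\ne0$. Since $e^{tq^w}$ is bounded, $e^{\psi_t}$ is bounded, and so $\psi_t\le0$. The linear forms $y_j$ vanish on $S$. By (K2), the function $|y|e^{\psi_t(y)}$ is also bounded, so $\psi_t$ is negative definite. $\Box$

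\subsection{Large time behavior of the norm}

By Proposition~\ref{fact}, $e^{tq^w}$ is equal to $e^{\psi_t}\otimes e^{tq_0^w}\otimes1$ up to unitary factors on both sides. Since $\sup e^{\psi_t}=1$, this proves (\ref{norm}).

Assume that $m\ge1$. The spectrum of $F_0$ is symmetric with respect to $0$ and contains no real number, so $\mu>0$. Testing on $g$ gives $\|e^{tq_0^w}\|\ge e^{-\mu t}$. By (K1), $e^{-t\nu}e^{tq_0^w}$ converges in norm to the projection $f\mapsto(f,g_*)g/(g,g_*)$. This proves (i).

Assume that $m=0$. Then the norm is $1$, and $S^\sigma=I$. Iterating (\ref{cocycle}) and changing variables, we get for $j\in\nn$
$$\|e^{jq^w}u\|^2=\int_{\rr^d}\exp\Big(2\sum_{k=1}^j\psi_1(e^{-kB}y)\Big)\|u(y)\|^2dy .$$
The points $y$ such that $\sum_{k\ge1}|e^{-kB}y|^2<\infty$ form a subspace. It is all of $\rr^d$ if and only if every eigenvalue of $B$ has a positive real part, and then the integral has a positive limit for $u\ne0$. Otherwise it is a null set, and the integral tends to $0$ by dominated convergence. In view of (\ref{B}), this proves (ii) and ends the proof of Theorem~\ref{th1}. $\Box$

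\section{Proof of Theorem \ref{th2}}

By Theorem~\ref{th1}, the spectral radius of $e^{tq^w}$ is $e^{-\mu t}$, and $\Spec(q^w)\subset\{\re z\le-\mu\}$. We distinguish two cases, according to whether the group $(e^{tB})_{t\in\rr}$ is bounded.

\subsection{The unbounded case}

Here $d\ge1$, so $S$ is not symplectic. Let us check that $q$ is not tame. If $B$ has an eigenvalue outside $i\rr$, then (T1) fails by (\ref{B}). Otherwise $B$ has a non-trivial Jordan block. By (\ref{B}) there are then a real $\lambda$ and $Y\in V_\lambda$ such that $Y_1=(F-\lambda)Y$ has a non-zero $y$-component. If (T2) held, $Y_1$ would be an eigenvector outside $S_\cc$, contradicting Lemma~\ref{nf}(b).

We must therefore prove (iii). It follows from (\ref{cocycle}) that
\begin{equation}\label{cov}
e^{tq^w}f(y)=f(e^{tB}y)\,e^{tq^w},\qquad f\in L^\infty(\rr^d).
\end{equation}
There is a real function $\tau$, defined outside a proper invariant subspace, such that $\tau(e^{tB}y)=\tau(y)+t$. Indeed, if $B$ has an eigenvalue $\gamma\notin i\rr$, there is a complex linear form $\ell_0\ne0$ with $\ell_0\circ e^{tB}=e^{\gamma t}\ell_0$, and we take $\tau=\log|\ell_0|/\re\gamma$. Otherwise a Jordan block provides $\gamma$, such a form $\ell_0$, and a form $\ell_1$ with $\ell_1\circ e^{tB}=e^{\gamma t}(\ell_1+t\ell_0)$. We then take $\tau=\re(\ell_1/\ell_0)$. By (\ref{cov}),
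$$e^{-is\tau}q^we^{is\tau}=q^w+is,\quad s\in\rr .$$

Suppose that a point with real part $-\kappa<-\mu$ belongs to the resolvent set. Then the whole line $\re z=-\kappa$ does, and the norm of the resolvent is constant on it. By (K3), the operator $P=e^{\kappa}e^{q^w}$ has no spectrum on the unit circle. Its spectral radius is larger than $1$. Hence the spectral subspace $\mathcal H_+$ of $P$ for the exterior of the unit disc is not zero, and $P_+=P|_{\mathcal H_+}$ is invertible.

A vector $u$ belongs to $\mathcal H_+$ if and only if there is a bounded sequence $(u_j)_{j\geq 0}$ with $u_0=u$ and $Pu_{j+1}=u_j$. If $(u_j)$ is such a sequence and $f\in L^\infty(\rr^d)$, then $(f(e^{-jB}y)u_j)$ is another one, by (\ref{cov}). So $\mathcal H_+$ is stable by multiplication by $f(y)$.

Since $\psi_1$ is negative definite, $\|P1_{|y|>\rho}\|\to0$ as $\rho\to\infty$. As $P_+$ is bounded below, $1_{|y|>\rho}$ vanishes on $\mathcal H_+$ for some $\rho$. By (\ref{cov}), on $\mathcal H_+$ we then have
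$$1_{|e^{jB}y|>\rho}=P_+^j\,1_{|y|>\rho}\,P_+^{-j}=0,\quad j\in\zz .$$
Every element of $\mathcal H_+$ is thus supported where the orbit of $y$ is bounded. This set is a proper subspace of $\rr^d$, so $\mathcal H_+=\{0\}$, which is a contradiction.

This proves (iii) in the unbounded case. The spectrum of $e^{tq^w}$ contains $\exp(t\Spec(q^w))$, so it is the closed disc of radius $e^{-\mu t}$. The spectral mapping statement follows.

\subsection{The bounded case}

After a linear change of the variables $y$, and the dual change of $\eta$, we may assume that $B$ is skew-symmetric. The case $d=0$ is included.

\subsubsection{Decoupling of the symbol}

The matrix $\frac i2B$ has only real eigenvalues, and $F_0$ has none. So there is a unique complex matrix $C$ such that
\begin{equation}\label{sylv}
F_0C+L_0=\tfrac i2CB .
\end{equation}
The operator $By\cdot\nabla_y$ generates a bounded group on the space of quadratic forms, so it is semisimple. We can thus choose a complex quadratic form $\theta(y)$ such that
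$$R_1(y)=R(y)+\sigma(Cy,L_0y)+By\cdot\nabla\theta(y)$$
is invariant under $e^{tB}$. Set $J(y)=e^{\theta(y)}T(Cy)$. Let $(e_j)$ be the canonical basis of $\rr^d$, and define
$$\Phi(y,\eta,X,Z)=(y,\eta^\sharp,X+Cy,Z),\qquad\eta^\sharp_j=\eta_j-i\partial_j\theta(y)+\sigma(Ce_j,X)-\tfrac12\sigma(Cy,Ce_j).$$
By (\ref{rule1}) and (\ref{rule2}), on smooth functions that are entire in $x$ we have
\begin{equation}\label{conj}
p^wJ=J(p\circ\Phi)^w
\end{equation}
for all linear forms $p$. Taking commutators shows that $\Phi$ is a complex symplectic map. Taking symmetrized products shows that (\ref{conj}) also holds for quadratic forms.

We now substitute $\Phi$ in (\ref{form}). The terms that couple $X$ and $y$ add up to $2\sigma(X,(F_0C+L_0-\frac i2CB)y)$, which is zero. By (\ref{sylv}), the terms in $y$ alone add up to $R_1(y)$. Hence
$$\hat q:=q\circ\Phi=q_0(X)+q_1,\qquad q_1=ic(Z)+2i\sigma(Z,L_1y)+iBy\cdot\eta+R_1(y).$$
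The Hamilton map $\hat F=F_0\oplus F_1$ of $\hat q$ satisfies $F\Phi=\Phi\hat F$.

The map $\Phi$ is the identity on $S_\cc$, and $\Phi-1$ takes its values in $(S^\sigma)_\cc$. Consequently, if $\lambda\in\rr$, $(\hat F-\lambda)Y\in S_\cc$ and $Y^\sharp=\Phi Y$, then
\begin{equation}\label{star}
(F-\lambda)Y^\sharp=(\hat F-\lambda)Y,\qquad\sigma\big(\overline{Y^\sharp},(F-\lambda)Y^\sharp\big)=\sigma\big(\bar Y,(\hat F-\lambda)Y\big).
\end{equation}

\begin{lemma}\label{neg}
The quadratic form $\re R_1$ is negative definite.
\end{lemma}

\noindent\textit{Proof of Lemma \ref{neg}.}
Decompose $y\in\rr^d$ as $\sum y_\lambda$, where $\frac i2By_\lambda=\lambda y_\lambda$ and the $\lambda$ are real and distinct. The invariance of $R_1$ gives
\begin{equation}\label{dec}
R_1(y)=\sum_\lambda R_1(\bar y_\lambda;y_\lambda).
\end{equation}
Apply (\ref{star}) to $Y=(y_\lambda,0,0,0)$ and take real parts. We find that
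$$\re R_1(\bar y_\lambda;y_\lambda)=\re q(\overline{Y^\sharp};Y^\sharp)\le0.$$
If equality holds, then $(\re F)Y^\sharp=0$ by (\ref{herm}), and $(\im F)Y^\sharp\in-i\lambda Y^\sharp+S_\cc$ by (\ref{star}). The space $\cc Y^\sharp+S_\cc$ is then contained in $\Ker(\re F)$ and stable by $\im F$. Hence $Y^\sharp\in S_\cc$, and so $y_\lambda=0$. $\Box$

\medskip
We write $q_1=-a+ib$, where $a=-\re R_1(y)$ and $b$ is real. Since $a$ is invariant under $e^{tB}$, the Poisson bracket $\{a,b\}$ is zero. Thus $q_1^w$ is a normal operator, and $e^{t\hat q^w}=e^{tq_0^w}\otimes e^{tq_1^w}$.

\subsubsection{Comparison of the spectra}

\begin{proposition}\label{comp}
In the bounded case,
$$\Spec(q^w)=\Spec(q_0^w)+\Spec(q_1^w),$$
and $\Spec(e^{tq^w})=\overline{\exp(t\Spec(q^w))}$ for all $t>0$.
\end{proposition}

\noindent\textit{Proof of Proposition \ref{comp}.}
We first prove both statements for $\hat q$. By the spectral theorem, $\hat q^w$ is a direct integral of the operators $q_0^w+\omega$, $\omega\in\Spec(q_1^w)$. Since $e^{tq_0^w}$ is compact, for every $\kappa$ the space $L^2(\rr^m)$ is the sum of a finite-dimensional invariant subspace and a closed invariant subspace on which $e^{tq_0^w}=O(e^{-\kappa t})$. So the resolvent of $q_0^w$ is bounded on every closed subset of a right half-plane that does not meet $\Spec(q_0^w)$. As $\re\omega\le0$, this gives $\Spec(\hat q^w)\subset\Spec(q_0^w)+\Spec(q_1^w)$. The converse inclusion follows by tensoring eigenvectors of $q_0^w$ with approximate eigenvectors of $q_1^w$.

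The same direct integral gives $\Spec(e^{t\hat q^w})=\Spec(e^{tq_0^w})\cdot\Spec(e^{tq_1^w})$. The spectral mapping theorem, with closure, holds for compact semigroups and for normal semigroups. It therefore holds for $\hat q$.

It remains to compare $q$ and $\hat q$. By Lemma~\ref{neg}, $\hat q$ satisfies (\ref{sign}) and has singular space $S$. It is of the form (\ref{form}) with $L_0=0$. So Proposition~\ref{fact} applies to $\hat q$. It gives operators $\hat G(t,y)$, which are tensor products of $e^{tq_0^w}$ with contractions of $L^2(\rr^l)$.

Let $\chi\in C_0^\infty(\rr^d)$ and $f\in\mathcal V$. By (\ref{conj}), $Je^{t\hat q^w}(\chi\otimes f)$ is a smooth curve in $\mathcal S$ that solves $\partial_tu=q^wu$. It is therefore equal to $e^{tq^w}J(\chi\otimes f)$. By continuity in $y$, we obtain for every $y$
\begin{equation}\label{inter}
G(t,y)J(e^{tB}y)=J(y)\hat G(t,y)\quad\text{on }\mathcal V .
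\end{equation}

Let $\mathcal H_\rho$ be the space of functions supported in $|y|\le\rho$. Since $B$ is skew-symmetric, both semigroups preserve $\mathcal H_\rho$ and $\mathcal H_\rho^\perp$. For $s>0$, define on $\mathcal H_\rho$
$$A_su(y)=J(y)\hat G(s,y)\,u(e^{sB}y),\qquad A'_su(y)=\hat G(s,y)J(e^{sB}y)^{-1}u(e^{sB}y).$$
By Lemma~\ref{shift}, the operators applied here to $u(e^{sB}y)$ extend from $\mathcal V$ to bounded operators, uniformly for $|y|\le\rho$. So $A_s$ and $A_s'$ are bounded. For each $y$ we use on $\mathcal V$ the identity (\ref{inter}) and the relation $\hat G(t,y)\hat G(s,e^{tB}y)=\hat G(t+s,y)$. This gives
$$e^{tq^w}A_s=A_se^{t\hat q^w},\quad A_s'e^{tq^w}=e^{t\hat q^w}A_s',\quad A_sA_s'=e^{2sq^w},\quad A_s'A_s=e^{2s\hat q^w}.$$
By the last two identities, $e^{2sq^w}$ and $e^{2s\hat q^w}$ have the same non-zero spectrum on $\mathcal H_\rho$. Moreover, if $z-\hat q^w$ is invertible on $\mathcal H_\rho$, then
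$$\int_0^2e^{-zt}e^{tq^w}dt+e^{-2z}A_1(z-\hat q^w)^{-1}A_1'$$
is the inverse of $z-q^w$ on $\mathcal H_\rho$. The same holds with $q$ and $\hat q$ exchanged. So the two generators have the same spectrum on $\mathcal H_\rho$.

On $\mathcal H_\rho^\perp$, the norms of $e^{q^w}$ and $e^{\hat q^w}$ are at most $e^{-\delta\rho^2}$ for some $\delta>0$, by Proposition~\ref{fact}. Letting $\rho\to\infty$, we conclude that $\Spec(q^w)=\Spec(\hat q^w)$, and that $\Spec(e^{tq^w})$ and $\Spec(e^{t\hat q^w})$ agree outside $0$. If $m+d\ge1$, both sets contain $0$ by (\ref{G}). If $m=d=0$, then $q=\hat q$. $\Box$

\medskip
We now compute $\Spec(q_1^w)$, working in the phase space of the variables $(y,\eta,Z)$. Let $H$ be the Hamilton map of $b$, and let
$$H=H_e+H_h+N$$
be its real Jordan decomposition. The three terms are commuting real Hamilton maps, and they are polynomials in $H$. The map $N$ is nilpotent, and $H_e$ and $H_h$ are semisimple with imaginary and real spectrum respectively. Since $H|_I=-\frac12B^T$ is skew-symmetric, $H_h$ and $N$ vanish on $I$.

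The eigenvalues of $H$ are those of $\pm\frac12B$ and those of the Hamilton map of $c$. Hence (T1) is equivalent to $H_h=0$, and in that case $F_1$ has only real eigenvalues. The map $\re F_1$ commutes with $H$, has range $I$ and has kernel $I^\sigma$. It follows that the nilpotent part of $F_1$ is $\re F_1+iN$, and that its square is $-N^2$. Recall that $F$ is similar to $F_0\oplus F_1$ and that $F_0$ has no real eigenvalue. We conclude that
$$q\text{ is tame}\iff H_h=0\text{ and }N^2=0 .$$

\subsubsection{The non-tame case}

We construct a selfadjoint operator $\tau$ that commutes strongly with $a(y)$ and satisfies
\begin{equation}\label{time}
e^{itb^w}\tau e^{-itb^w}=\tau+t,\quad t\in\rr .
\end{equation}
Recall that the linear forms $\sigma(v,\cdot)$ and $\sigma(v',\cdot)$ Poisson commute if $\sigma(v,v')=0$. The $y_j$ are forms of this kind with $v\in I$.

Suppose that $H_h\ne0$. Take $v_0\ne0$ with $Hv_0=\gamma v_0$ and $\re\gamma\ne0$. Set $\ell_0=\sigma(v_0,\cdot)$ and $\pi_0=|\ell_0|^2$. By the skew-symmetry of $H$, the vector $v_0$ is $\sigma$-orthogonal to $\bar v_0$ and to $I$. So $\pi_0^w$ commutes strongly with $a$, and it is unitarily equivalent to the multiplication by a non-zero non-negative quadratic form. In particular it is injective. Since $\pi_0\circ e^{2tH}=e^{-4t\re\gamma}\pi_0$, it follows from (\ref{egorov}) that $\tau=-\log(\pi_0^w)/(4\re\gamma)$ satisfies (\ref{time}).

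Suppose that $H_h=0$ and $N^2\ne0$. In some generalized eigenspace of $H$, with eigenvalue $\gamma\in i\rr$, there is a vector $v_1\in\Ran N$ such that $v_0=Nv_1\ne0$ and $Nv_0=0$. Set $\ell_j=\sigma(v_j,\cdot)$, $\pi_0=|\ell_0|^2$ and $\pi_1=\re(\ell_1\bar\ell_0)$. The spaces $\Ker N$ and $\Ran N$ are $\sigma$-orthogonal and stable by complex conjugation, and $I\subset\Ker N$. Hence $\pi_0$, $\pi_1$ and $a$ Poisson commute, and $\pi_0^w$ is injective as before. Moreover
$$\ell_0\circ e^{2tH}=e^{-2t\gamma}\ell_0,\qquad\ell_1\circ e^{2tH}=e^{-2t\gamma}(\ell_1-2t\ell_0).$$
So $\pi_0\circ e^{2tH}=\pi_0$ and $\pi_1\circ e^{2tH}=\pi_1-2t\pi_0$. By (\ref{egorov}), the operator $\tau=-\pi_1^w/(2\pi_0^w)$, defined by the joint functional calculus, satisfies (\ref{time}).

In both cases we get $e^{-is\tau}q_1^we^{is\tau}=q_1^w+is$ for $s\in\rr$. The closed set $\Spec(q_1^w)$ is thus a union of vertical lines. As $q_1^w$ is normal, the projection of this set on the real axis is the spectrum of $-a(y)$. Therefore $\Spec(q_1^w)$ is $i\rr$ if $d=0$, and it is $\{\re z\le0\}$ if $d\ge1$. With Proposition~\ref{comp}, this proves (ii) and completes the proof of (iii).

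\subsubsection{The tame case}

Now $H_h=0$ and $N^2=0$. The space $I'=I+\Ran N$ is isotropic, because $I$ and $\Ran N$ are contained in $\Ker N$. It is also stable by $H_e$. The group $e^{tH_e}$ is relatively compact, so it preserves a complex structure $\mathcal J$ that is positive and compatible with $\sigma$. The phase space is then the sum of the invariant symplectic space $I'\oplus\mathcal JI'$ and of its orthogonal. We obtain symplectic coordinates $(y',\eta')\in\rr^{2d'}$ and $Z'_j\in\rr^2$ in which $I'$ is the $\eta'$-space and $H_e$ is the Hamilton map of
$$b_e=B'y'\cdot\eta'+\sum_j\omega_j|Z_j'|^2 ,$$
with $B'$ skew-symmetric and $\omega_j\in\rr$. The nilpotent part $\re F_1+iN$ vanishes on $I^\sigma\cap\Ker N=(I')^\sigma=\{y'=0\}$, and it commutes with $H_e$. Hence
$$q_1=ib_e+R_2(y'),$$
where $R_2$ is a complex quadratic form invariant under $e^{tB'}$.

Let $\pm i\beta_k$ be the non-zero eigenvalues of $B'$, repeated according to multiplicity. The operator $B'y'\cdot\nabla+R_2(y')$ is a sum of two commuting normal operators. Its spectrum is therefore contained in the closure of $i\sum_k\beta_k\zz+R_2(\rr^{d'})$. Conversely, for $y_0'\in\rr^{d'}$, the indicator functions of the invariant sets
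$$\{y':|R_2(y')-R_2(y'_0)|<\epsilon,\ |y'|<|y'_0|+1\}$$
are approximate eigenvectors for the value $R_2(y'_0)$. If $\vartheta_k$ are the polar angles in the rotation planes of $B'$, conjugation by $e^{\pm i\vartheta_k}$ translates the operator by $\pm i\beta_k$. So the inclusion is an equality. Adding the harmonic oscillators, we find that
\begin{equation}\label{q1}
\Spec(q_1^w)=\overline{i\sum\nolimits_k\beta_k\zz+i\sum\nolimits_j\omega_j(2\nn+1)+R_2(\rr^{d'})}.
\end{equation}

Let us express this set in terms of $F_1$. The generalized eigenspaces $V^1_\lambda$ of $F_1$ are the eigenspaces of $iH_e$. They are mutually orthogonal for $h$, and $h$ is non-degenerate on each of them. Each $\beta_k$ contributes a plane of signature $(1,1)$ to each of the spaces $V^1_{\pm\beta_k/2}$. Each $\omega_j\ne0$ contributes a positive line, spanned by $(1,i)$, to $V^1_{-\omega_j}$, and a negative line to $V^1_{\omega_j}$. For $\lambda\ne0$, the number of positive squares of $h$ on $V_\lambda^1$ is thus the number of occurrences of $\lambda$ in the list of the $\pm\beta_k/2$ and the $-\omega_j$. Consequently
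$$\Lambda(q_1)=i\sum\nolimits_k\beta_k\zz+i\sum\nolimits_j\omega_j(2\nn+1).$$

For $Y\in V^1_\lambda$ we have
$$\sigma(\bar Y,(F_1-\lambda)Y)=R_2(\bar y';y')=R_2(\re y')+R_2(\im y'),$$
and $y'$ runs through $\Ker(\frac i2B'-\lambda)$. The range $R_2(\rr^{d'})$ is a convex cone, by Dines' theorem on the joint range of two real quadratic forms \cite{dines}. Hence $\Gamma(q_1)\subset R_2(\rr^{d'})$. The converse inclusion follows from the identity (\ref{dec}) for $R_2$ and $B'$. So (\ref{q1}) reads $\Spec(q_1^w)=\overline{\Lambda(q_1)+\Gamma(q_1)}$.

It remains to return to $F$. Its non-real eigenvalues are those of $F_0$, with the same multiplicities. For real $\lambda$ we have $V_\lambda=\Phi V^1_\lambda$. Since $B$ is semisimple, $(F_1-\lambda)V_\lambda^1$ is contained in $\{y=0,\,X=0\}=S_\cc$. So (\ref{star}) gives $\Gamma(q)=\Gamma(q_1)$.

We claim that $h\circ\Phi$ and $h$ have the same signature on $V_\lambda^1$. On $\{X=0\}$, the vector $\Phi Y-Y$ depends only on $y$ and belongs to $(S^\sigma)_\cc$. Hence $h'=h\circ\Phi-h$ is there a Hermitian form in $y$ alone. Let $s\in[0,1]$, and let $Y$ be in the kernel of the restriction of $h+sh'$ to $V^1_\lambda$. Then $Y$ is $h$-orthogonal to $I_\cc\cap V^1_\lambda$. As $I_\cc=\bigoplus_{\lambda'}(I_\cc\cap V^1_{\lambda'})$, it is $h$-orthogonal to $I_\cc$, which means that $y(Y)=0$. So $Y$ is in the kernel of $h'$, hence in the kernel of $h|_{V_\lambda^1}$, and $Y=0$. The forms $h+sh'$ are thus all non-degenerate on $V^1_\lambda$, and the claim follows.

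We conclude that $\Lambda(q)=\Spec(q_0^w)+\Lambda(q_1)$. By Proposition~\ref{comp}, and because $\Spec(q^w)$ is closed,
$$\Spec(q^w)=\Spec(q_0^w)+\overline{\Lambda(q_1)+\Gamma(q_1)}=\overline{\Lambda(q)+\Gamma(q)} .$$
This proves (i) and ends the proof of Theorem~\ref{th2}. $\Box$

\end{document}
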